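\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Connecting geodesics under a wind of arbitrary strength]{Multiple connecting geodesics under a wind of arbitrary strength: Serre's theorem and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

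\begin{document}

\begin{abstract}
We study Serre's theorem on connecting geodesics in Zermelo's navigation problem when the wind may be stronger than the ship. Equivalently, we count the light rays from an event to a flow line of a Killing vector field of arbitrary causal character. Assume completeness, and that each point can be reached from any other. If the manifold is not simply connected, we prove that any two points are joined by infinitely many geodesics; for finite fundamental groups this relies on the theory of $p$-compact groups. On the other hand, every closed simply connected manifold of dimension different from $4$ and $5$ carries such a wind, exceeding the speed of the ship by as little as we please, for which two points are joined by exactly one geodesic.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{wind Riemannian structure} on a manifold $S$ is a smooth field of ellipsoids, one in each tangent space, with no restriction on their position relative to the zero vector \cite{CJS}. The ellipsoids are the unit spheres of a Riemannian metric $g_R$ translated by a vector field $W$. They define a Randers metric where $|W|_R<1$ and a Kropina metric where $|W|_R=1$. Where $|W|_R>1$ the wind is called \emph{strong}, and only a proper cone of directions is admissible.

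The geodesics of these structures have two meanings. They are the extremals of Zermelo's navigation problem for a ship of unit speed in the wind $W$. They are also the projections of the light rays of a spacetime $S\times\R$ in which $\partial_t$ is a Killing vector field; the region of strong wind is then the ergoregion, and the geodesics between two points are the images of a source seen by an observer.

By a theorem of J.-P. Serre \cite{Serre}, two points of a closed Riemannian manifold are joined by infinitely many geodesics. Thanks to the results of E. Fadell and S. Husseini \cite{FH}, the same is true on any non-contractible complete Finsler manifold \cite{CJM11}, and this covers the case $|W|_R<1$. For Kropina metrics, minimizers in homotopy classes were found in \cite{CGMS}. The work closest to ours is \cite{CJM}, where E. Caponio, M. A. Javaloyes and A. Masiello extend Serre's theorem to winds with $|W|_R\le 1$ under a nonintegrability assumption on $W^\perp$. That assumption ensures, by \cite{CMS}, that a space of admissible curves has the homotopy type of the whole path space. Multiplicity produced by a localized deformation, again for $|W|_R\le1$, is studied in \cite{CGM}. For strong winds, the existence of minimizers is proved in \cite{CJS}, and the Kerr--Newman spacetime is treated in \cite{HP} by means of K. Uhlenbeck's Morse theory for light rays \cite{Uhl}. We know of no general multiplicity theorem. The difficulty is that the admissible curves need no longer have the topology of the path space.

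Here we allow any wind which is \emph{navigable}, in the sense that each point can be reached from any other. This is clearly necessary for geodesic connectedness. We find that the validity of Serre's theorem is decided by the fundamental group (Theorem~\ref{main}). It holds for all complete navigable winds if $S$ is not simply connected. It fails on every closed simply connected manifold of dimension $m\neq4,5$, where two points may be joined by a single geodesic even if $|W|_R<1+\delta$, with $\delta>0$ arbitrary. Thus the bound on the wind in \cite{CJM11,CJM} cannot be raised at all.

The positive result is not hard when $\pi_1(S)$ is infinite. When it is finite, we cannot pass to the universal covering, because Serre's theorem may fail there. We use instead the monoid of admissible loops. If the geodesics between two points have bounded duration, one translation of this monoid factors through a finite complex (Proposition~\ref{factor}). A minimal idempotent then cuts out a loop space with finite homology, whose classifying space maps to $S$. Results of W. Dwyer and C. Wilkerson \cite{DW} and of M. Atiyah \cite{At} show that this map is trivial on fundamental groups (Proposition~\ref{monoid}). This last step is a phenomenon of the same kind as the Sullivan conjecture, proved by H. Miller \cite{Miller}.

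The counterexamples were suggested by Z. Fiedorowicz's monoid with five elements, whose classifying space is the two-sphere \cite{Fi}: a directed structure can carry topology and still have very few loops. We decompose $S$ into a ball and an isolating block for a flow having only saddles (Proposition~\ref{exists}). We then choose the speed of the ship so that no light ray issuing from the centre of the ball comes back (Proposition~\ref{trap}). The link between transversality and the growth of covectors that we use there goes back to R. Ma\~n\'e \cite{Mane}.

\section{Wind Riemannian structures and spacetimes with a Killing vector field}
Let $S$ be a connected smooth manifold of dimension $m\ge2$, $g_R$ a Riemannian metric and $W$ a vector field on $S$. On $S\times\R$ we consider the Lorentzian metric
\[
g=-\de t^2+g_R(\de x-W\de t,\de x-W\de t),
\]
time-oriented by $t$. The vector field $\partial_t$ is Killing and $g(\partial_t,\partial_t)=|W|_R^2-1$.

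A \emph{wind curve} of \emph{duration} $T\ge0$ is a Lipschitz curve $\gamma\colon[0,T]\to S$ with $|\dot\gamma-W|_R\le1$ almost everywhere. Equivalently, its graph $(\gamma(t),t)$ is causal. It is a \emph{geodesic} if its graph is a lightlike pregeodesic. Geodesics are the projections of the orbits of the Hamiltonian
\begin{equation}\label{ham}
H(\xi)=\xi(W)+|\xi|_R,\qquad \xi\in T^*S\setminus0,
\end{equation}
and we call these orbits \emph{rays}.

\begin{remark}\label{types}
The geodesics are classified in \cite[Theorem 5.5]{CJS}. Those with $H>0$ are the unit geodesics of the conic Finsler metric $F$ of the structure, and their duration is their $F$-length. All geodesics through a point where $|W|_R<1$ are of this type. If $|W|_R\le1$ everywhere, $F$ is the Randers--Kropina metric of \cite{CJM} and every non-constant geodesic is of this type. Constant geodesics can occur only where $|W|_R=1$.
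\end{remark}

We say that $(g_R,W)$ is \emph{complete} if $(S\times\R,g)$ is globally hyperbolic; this is automatic when $S$ is closed. We say that it is \emph{navigable} if for all $x,y\in S$ there is a wind curve from $x$ to $y$. In that case the curve can be chosen to end with a short integral arc of $W$, whose graph is timelike.

\begin{lemma}\label{loop}
If $(g_R,W)$ is navigable and $S$ is not simply connected, each $x_0\in S$ is the base point of a non-contractible wind loop.
\end{lemma}
\begin{proof}
Suppose that all wind loops at $x_0$ are contractible. Two wind curves from $x_0$ to $x$ can be closed by the same wind curve, so they are homotopic. Their lifts therefore define a section of the universal covering. This section is continuous, because a final timelike arc can be deformed so as to reach all points near $x$. Hence the covering is trivial.
\end{proof}

\section{The monoid of wind loops}
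Let $P(x,y)$ be the space of wind curves from $x$ to $y$, topologized by convergence of the durations and uniform convergence of the curves (extended as constants). Fix $x_0\in S$. Under concatenation $A:=P(x_0,x_0)$ is a topological monoid, contained in the monoid $\Omega$ of Moore loops at $x_0$. We write $R_c(a)=ac$ for the right translations. In statements about homotopy, spaces are tacitly replaced by their singular complexes.

The first step is a Lorentzian version of Birkhoff's curve shortening.

\begin{proposition}\label{factor}
Let $(g_R,W)$ be complete and navigable. Assume that all geodesics from $x_0$ to some $x_1\in S$ have duration at most $T_0$. Then there is $c\in A$ such that $R_c\colon A\to A$ factors, up to homotopy, through a finite complex.
\end{proposition}
\begin{proof}
Put $P=P(x_0,x_1)$ and $P^{a}=\{\gamma\in P: T\le a\}$. By completeness and the Ascoli--Arzel\`a theorem, each $P^a$ is compact. Fix a covering of $S\times\R$ by convex sets with convex intersections. The endpoints of a causal curve in one of these sets are joined there by a unique geodesic, its \emph{chord}. The chord depends continuously on the endpoints and is causal. It is timelike unless the curve is a lightlike pregeodesic (see \cite[Chapter 2]{Min}).

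Fix $a>T_0+2$. For $\gamma$ of duration $T$ put $t_i=iT/n$, where $n\geq2$ is so large that all the arcs $\gamma|_{[t_{i-1},t_{i+1}]}$, $\gamma\in P^a$, have a chord. Let $\Theta_i\gamma$ be obtained by replacing this arc with its chord. Replacing only an initial part of the arc, we see that $\Theta_i$ is homotopic to the identity through maps preserving $T$.

If $T\ge T_0+1$, then $\gamma$ is not a geodesic, so for a first index $i$ its restriction to $[t_{i-1},t_{i+1}]$ is not a geodesic. When we apply $\Theta_1,\dots,\Theta_{n-1}$ in this order, the $i$-th chord is timelike, and so are all the following ones. By compactness there is $\eta>0$ such that, for all $\gamma\in P^a$ with $T\ge T_0+1$, the last chord stays timelike when its endpoint $(x_1,T)$ is moved down to $(x_1,T-\eta)$. Move it down by $\eta\min\{1,\max\{0,T-T_0-1\}\}$. We obtain a deformation of $P^a$ which does not increase $T$, and lowers it by $\eta$ where $T\ge T_0+2$. By iteration, $P^{T_0+2}\to P^a$ is a homotopy equivalence. Since $a$ is arbitrary, $P^{T_0+2}\to P$ is a weak equivalence.

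Now take $\alpha\in P$, and $\beta\in P(x_1,x_0)$ ending with a timelike arc. To the loops $\gamma\beta$, $\gamma\in P^{T_0+2}$, apply $\Theta_{n-1},\dots,\Theta_1$ in this order, for a suitable $n$. All the chords are timelike. Hence the result is a broken timelike geodesic, determined by $T$ and by its positions at the times $t_1,\dots,t_{n-1}$. These broken geodesics form an open subset of $\R\times S^{n-1}$, the last factor being the $(n-1)$-fold product of $S$. Those we obtain lie in a compact submanifold with boundary $K$ of this open set. So $\gamma\mapsto\gamma\beta$, as a map $P\to A$, factors through $K$ up to homotopy. The same then holds for $R_c$, with $c=\alpha\beta$.
\end{proof}

\begin{remark}\label{cited}
We shall use the following three results, where $p$ is a prime.
\begin{itemize}
\item[(i)] If $q$ is a self-map of a finite complex with $q^2\simeq q$ (freely), then $q$ \emph{splits}: $q\simeq\iota\rho$ with $\rho\iota\simeq\id$ \cite{HH}. The case of a disconnected complex reduces to the connected one by restricting to the components that $q$ maps into themselves.
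\item[(ii)] Let $Y$ be a connected $\F_p$-complete space with $H_*(\Omega Y;\F_p)$ finite dimensional, that is, the classifying space of a $p$-compact group. Then there is a discrete group $\Pi$, all of whose elements have finite $p$-power order, and a map $B\Pi\to Y$ which is onto on fundamental groups. Indeed, one takes a discrete approximation of the $p$-normalizer $N_p$ of a maximal torus \cite[\S\S6, 8, 9]{DW}. The Euler characteristic of $\Omega Y/N_p$ is prime to $p$, and it is a multiple of the index of the image of $\pi_0N_p$ in the finite $p$-group $\pi_1Y$. So this index is $1$.
\item[(iii)] For a finite $p$-group $\Pi_0$, the $p$-adic $K$-theory ring $K^0(B\Pi_0;\Z_p)$ is $R(\Pi_0)\otimes\Z_p$, where $R(\Pi_0)$ is the representation ring \cite{At}.
\end{itemize}
\end{remark}

\begin{proposition}\label{monoid}
Let $A$ be a submonoid of $\Omega$. If some $R_c\colon A\to A$ factors through a finite complex up to homotopy, then every loop in $A$ is contractible in $S$.
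\end{proposition}
\begin{proof}
Let $M=\pi_0A$ and let $\phi\colon M\to\pi_1(S,x_0)$ be the natural homomorphism.

\emph{Step 1: a minimal idempotent.} The left ideal $Mc$ is finite, so it contains idempotents. Choose one, $e$, for which $\Gamma:=eMe\subset Mc$ has the fewest elements. Each element of $\Gamma$ has an idempotent power $e'$, and $e'Me'\subset\Gamma$. By minimality equality holds, so $e'=e$. Thus $\Gamma$ is a finite group. Since $\phi(e)=1$, we have $\phi(\Gamma)=\phi(M)$.

Represent $e$ by a loop. Then $R_e^2\simeq R_e$ and, as $e\in Mc$, we have $R_e\simeq vu$ with $u\colon A\to K$, $v\colon K\to A$ and $K$ a finite complex. The map $q=uR_ev$ satisfies $q^2\simeq q\simeq q(uv)q$. By Remark~\ref{cited}(i), $q\simeq\iota'\rho'$ with $\rho'\iota'\simeq\id$. Setting $\iota=v\iota'$ and $\rho=\rho'u$, we get
\begin{equation}\label{split}
\iota\rho\simeq R_e,\qquad \rho\iota\simeq\id .
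\end{equation}

\emph{Step 2: a loop space with finite homology.} We work in the $\infty$-category of left $A$-spaces, where colimits and equivalences are detected on underlying spaces \cite[\S5.1]{Lurie}. The endomorphisms of the free $A$-space $A$ are its right translations: $\End(A)\simeq A^{\rm op}$. Let $E$ be the colimit of the sequence
\[
A\xrightarrow{R_e}A\xrightarrow{R_e}A\xrightarrow{R_e}\cdots,
\]
and let $r\colon A\to E$ be the first structure map. A path from $e^2$ to $e$ gives $rR_e\simeq r$. It also gives a map of $A$-spaces $j\colon E\to A$ restricting to $R_e$ on each term, since no higher coherence is needed to map out of a telescope.

By \eqref{split}, the sequence above is interleaved with a sequence of equivalences of spaces, so $r\iota$ is an equivalence of spaces. As $(rj)(r\iota)\simeq rR_e\iota\simeq r\iota$, the map $rj$ is an equivalence. Since $(rj)r\simeq r$, the map $i=j(rj)^{-1}$ satisfies
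\[
ri\simeq\id_E,\qquad ir\simeq R_e
\]
as maps of $A$-spaces. Therefore $G:=\End(E)$ is the retract of $\End(A)$ given by the idempotent $a\mapsto eae$, and $\pi_0G\cong\Gamma^{\rm op}$ as monoids. It follows that $G$ is group-like, and that its homology over any field is finite dimensional.

Extension of scalars from $A$ to $\Omega$ turns $R_e$, and hence $r$, into an equivalence. So it sends $E$ to the free $\Omega$-space. Passing to classifying spaces of endomorphisms, we obtain a map
\[
f\colon BG\longrightarrow B\Omega^{\rm op}\simeq S
\]
whose image on fundamental groups is $\phi(\Gamma)$.

\emph{Step 3: the image is trivial.} Otherwise there are a prime $p$ and an element $z\in\pi_1BG$ of $p$-power order with $f_*z\ne1$. Let $Y\to BG$ and $S'\to S$ be the coverings with fundamental groups $\langle z\rangle$ and $\langle f_*z\rangle$, and lift $f$ to a map $Y\to S'$. Let $\ell$ be a flat complex line bundle on $S'$ with non-trivial holonomy. Since $S'$ is covered by $m+1$ open sets on which $\ell$ is trivial, $(\ell-1)^{m+1}=0$ in $K^0(S')$.

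The space $\Omega Y$ is a union of components of $G$, and $\pi_1Y$ is a finite $p$-group. Hence the $p$-completion $Y\to\widehat Y$ induces isomorphisms on $\pi_1$, on $\F_p$-homology, and on the $\F_p$-homology of the loop spaces \cite[II.5.1, VII.5.1]{BK}. In particular $f^*\ell$ comes from a flat bundle $\hat\ell$ on $\widehat Y$. As $p$-adic $K$-theory is invariant under $\F_p$-homology equivalences, $(\hat\ell-1)^{m+1}=0$ in $K^0(\widehat Y;\Z_p)$.

By Remark~\ref{cited}(ii), there are a finite cyclic $p$-group $\Pi_0$ and a map $B\Pi_0\to\widehat Y$ which is onto on $\pi_1$. The pull-back of $\hat\ell$ is a non-trivial character $\chi$ of $\Pi_0$. By Remark~\ref{cited}(iii), $\chi-1$ is a non-zero nilpotent element of $R(\Pi_0)\otimes\Z_p\cong\Z_p[x]/(x^{|\Pi_0|}-1)$. This ring is reduced, a contradiction.
\end{proof}

\section{The trapping of light rays by a strong wind}
In this section $S$ is closed.

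\begin{definition}
A \emph{saddle cobordism} in $S$ consists of a decomposition $S=L\cup C\cup L'$ into compact submanifolds of codimension zero with disjoint interiors and $\partial C=\partial L\sqcup\partial L'$, and of a vector field $V$ near $C$ such that:
\begin{itemize}
\item[(a)] $V$ enters $C$ transversally along $\partial L$ and leaves it transversally along $\partial L'$;
\item[(b)] the zeros of $V$ in $C$ are hyperbolic, and none is a source or a sink;
\item[(c)] an orbit staying in $C$ for all positive (or all negative) times converges to a zero;
\item[(d)] stable and unstable manifolds meet transversally.
\end{itemize}
\end{definition}

Let $\tau\colon C\to(0,\infty]$ be the total time that the orbit of a point spends in $C$. It is continuous, and smooth where finite. Its restriction to $O:=\partial L\cap\{\tau<\infty\}$ is proper. We denote by $\widehat V$ the Hamiltonian vector field of $\xi\mapsto\xi(V)$. Given a Riemannian metric $h$ on $S$, with norm $|\cdot|$, we denote by $X_h$ that of $\xi\mapsto|\xi|$.

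\begin{lemma}\label{growth}
Let $\xi_n\colon[0,T_n]\to T^*C\setminus0$ be integral curves of $\widehat V+\eps_n(t)X_h$, with $T_n\to\infty$ and $\sup|\eps_n|\to0$. Then the ratios
\[
\max\{|\xi_n(0)|,|\xi_n(T_n)|\}\big/\min|\xi_n|
\]
are unbounded.
\end{lemma}
\begin{proof}
Suppose that they are bounded. Normalize $\max|\xi_n|=1$, and note that $\log|\xi_n|$ is uniformly Lipschitz. If $\min|\xi_n|\to0$ along a subsequence, the maximum is attained at a diverging distance from both ends, and we move the origin of time there. Otherwise we move it to the midpoint. In both cases a subsequence converges to a non-zero bounded orbit $\xi$ of $\widehat V$, defined on $\R$ and lying over $C$.

By (c), its projection goes from a zero $z^-$ to a zero $z^+$. The pairing of $\xi$ with a solution of the linearized flow is constant. So $\xi$ annihilates the tangent spaces of the stable manifold of $z^+$ and of the unstable manifold of $z^-$. By (d), $\xi=0$, a contradiction.
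\end{proof}

The differentials of the time elapsed since entering $C$, and of minus the time left before leaving it, are two flow-invariant one-forms. They take the value $1$ on $V$ and differ by $\de\tau$. Hence the critical points of $\tau|_O$ correspond to the orbits of $\widehat V$ which are conormal to $\partial C$ at both ends. Along such an orbit, normalized by $\xi(V)=1$, the norm $|\xi|$ is uniformly bounded below, and uniformly bounded above at the ends. By Lemma~\ref{growth}, there is $\tau_0$ such that $\tau|_O$ has no critical value in $[\tau_0,\infty)$. Thus $O_0:=O\cap\{\tau\le\tau_0\}$ is a compact manifold whose interior is diffeomorphic to $O$. We call
\[
B:=L\cup\{\tau\le\tau_0\}\cup L'\;\cong\;L\cup(O_0\times[0,1])\cup L'
\]
the \emph{complement} of the saddle cobordism.

\begin{proposition}\label{trap}
Assume that $S$ contains a saddle cobordism whose complement $B$ is contractible. Assume also that either $m\le3$, or $m\ge6$ and $\partial B$ is simply connected. Then for every $b\in(0,1)$ there are navigable data $(g_R,W)$ with $|W|_R^2<1/b$, a point $x_0$ and a neighborhood $U$ of $x_0$, such that exactly one geodesic goes from $x_0$ to each point of $U\setminus\{x_0\}$.
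\end{proposition}
\begin{proof}
\emph{Step 1: a block with an invariant collar.} On $\{\tau_0\le\tau<\infty\}$ we have coordinates $(y,\tau,u)$, where $y\in\partial O_0$, $|u|\le\tau/2$ and $V=\partial_u$. Choose a smooth, even, convex function $\psi$ with $\psi(0)>\tau_0$, $\psi''(0)>0$, and $\psi(u)=2|u|$ exactly for $|u|\ge u_0$. Put
\[
N=\{\tau=\infty\}\cup\{\tau_0\le\tau<\infty,\ \tau\ge\psi(u)\},\qquad\Sigma=\partial N,\qquad \tau_1=2u_0+2.
\]
The hypersurface $\Sigma$ is smooth and agrees with $\partial C$ where $\tau\ge2u_0$. The closure of $S\setminus N$ is homeomorphic to $B$. It is therefore a smooth ball, by the $h$-cobordism theorem if $m\geq6$ \cite[\S9]{Milnor} and by the Poincar\'e conjecture if $m=3$ \cite{MT}.

Define $Y=-\partial_\tau$ where $\tau\le\tau_1+2$. In the coordinates $(y,\tau,u-\tau/2)$ near $\partial L'$, this field is $\frac12V-\partial_\tau$. We extend it near $\Sigma\cap\partial L'$ as $\frac12V-\chi(\tau)\partial_\tau$, where $\chi\geq0$ equals $1$ for $\tau\le\tau_1+2$ and vanishes for $\tau\geq\tau_1+3$. Symmetrically, we extend it as $-\frac12V-\chi(\tau)\partial_\tau$ near $\Sigma\cap\partial L$. Then $Y$ commutes with $V$ and points out of $N$ along $\Sigma$.

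The flow of $Y$ gives coordinates $(s,\theta)\in\R\times\Sigma$, with $Y=\partial_s$ and $\Sigma=\{s=0\}$. They are defined on a neighborhood of the union $\mathcal D$ of $N\cap\{\tau\le\tau_1+1\}$ and of an outer \emph{layer} $\{0\le s\le3\eta\}$. In these coordinates
\[
V=\nu(\theta)\partial_s+V_\Sigma(\theta).
\]
Where $\tau(\theta)\le\tau_1+2$ we have $\nu=\psi'(u)$ and $V_\Sigma(u)=1$. On $\Sigma\cap\partial L'$ we have $\nu=2$ and $V_\Sigma=2\chi\partial_\tau$, and on $\Sigma\cap\partial L$ the signs are reversed. Fix a metric $h$ on $S$ equal to $\de s^2+h_\Sigma$ near $\mathcal D$. There we write covectors as $\xi=D\,\de s+\mu$, with $\mu\in T^*\Sigma$. Let $v_*$ be the maximum of $|V|$ on $N\cup\mathcal D$.

\emph{Step 2: the data.} Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,0]$, $\varphi'>0$ on $(0,\infty)$ and $\varphi'\to\infty$ at infinity. Let $\zeta(s)$ be a cut-off function equal to $1$ for $s\le\eta$ and to $0$ for $s\ge2\eta$. For constants $\eps,k>0$ to be chosen, put
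\[
W=V,\ \ \kappa=\eps\quad\text{on }N,\qquad\qquad W=\zeta(s)V,\ \ \kappa=\eps+\varphi(ks)\quad\text{on the layer},
\]
and define $g_R$ there by
\[
|\xi|_R^2=b\,\xi(W)^2+\kappa^2|\xi|^2 .
\]
Then $|W|_R^2=|W|^2/(\kappa^2+b|W|^2)<1/b$. The rest of $S$ is an open ball $U$. On it we put $W=0$ and extend $g_R$ in the form $\de r^2+g_r$ in polar coordinates, Euclidean near the centre $x_0$. The rays from $x_0$ have $H>0$, cross $U$ radially, and reach $s=3\eta$ with $D<0$.

Outside $U$, the Hamiltonian vector field of \eqref{ham} is
\begin{equation}\label{field}
\lambda X_{\xi(W)}+\beta X_{\kappa|\xi|},\qquad
\lambda=1+\frac{b\,\xi(W)}{|\xi|_R},\qquad\beta=\frac{\kappa|\xi|}{|\xi|_R},
\end{equation}
where $X_f$ denotes the Hamiltonian vector field of $f$. With $\lambda_0=1-\sqrt b$ we have $\lambda_0\le\lambda\le2$ and $\kappa(v_*^2+\kappa^2)^{-1/2}\le\beta\le1$. Over $\mathcal D$,
\begin{equation}\label{mono}
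\dot D=-\partial_sH=-\lambda\zeta'\xi(V)-\beta\kappa'|\xi|\le0
\end{equation}
if $k$ is large, since then $\kappa$ and $\kappa'$ are large on $[\eta,3\eta]$. (On $N$ we read $\zeta'=\kappa'=0$.)

\emph{Step 3: the choice of $\eps$.} A \emph{deep passage} of a ray is a maximal time interval during which it lies over $N$ and at some instant of which $\tau\ge\tau_1+1$. In $N\cap\{\tau_1\le\tau\le\tau_1+1\}$ the coordinate $u$ is bounded, and for small $\eps$ we have $\dot u\ge\lambda_0/2$ and $\dot\tau=O(\eps)$. So a ray cannot cross this region without leaving $N$, and $\tau>\tau_1$ throughout a deep passage. For small $\eps$, a bounded deep passage therefore starts on $\partial L$ and ends on $\partial L'$.

We claim that there is $\delta_0>0$ such that, for all small $\eps$, every bounded deep passage with $H>0$ satisfies
\begin{equation}\label{oblique}
|\mu|\ge\delta_0|\xi|\quad\text{at one of its two ends.}
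\end{equation}
Otherwise there is a sequence of such passages, with $\eps\to0$, along which $|\mu|/|\xi|\to0$ at both ends. By \eqref{field}, after a change of time they are integral curves as in Lemma~\ref{growth}.

If their durations are bounded, they subconverge after normalization to an orbit of $\widehat V$ which is conormal to $\partial C$ at both ends and has $\tau\ge\tau_1>\tau_0$. This is impossible. Suppose then that the durations diverge. At the ends we have $|\xi(V)|\ge c|\xi|$ for some $c>0$, because $V$ is transversal to $\partial C$. Since $H>0$ and $\eps$ is small, this forces $\xi(V)>0$, so $H\ge c|\xi|$ at the ends. But $H$ is constant and $H\le(2v_*+1)|\xi|$ throughout. This contradicts Lemma~\ref{growth}, and the claim is proved. We fix such an $\eps<\lambda_0$.

\emph{Step 4: the choice of $k$.} We show that, for large $k$, a ray with
\begin{equation}\label{initial}
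s=0,\qquad\theta\in\partial L',\qquad\tau(\theta)\ge\tau_1,\qquad|\mu|\ge\delta_0|\xi|
\end{equation}
stays in $\{0\le s\le\eta\}$ at all later times. For $0\le s\le\eta$ and $\theta\in\partial L'$, the equations are
\begin{equation}\label{system}
\dot s=2\lambda+\beta\kappa\frac{D}{|\xi|},\qquad
\dot\theta=\lambda V_\Sigma+\beta\kappa\frac{\mu^\sharp}{|\xi|},\qquad
\dot D=-k\beta\varphi'(ks)|\xi| .
\end{equation}
Moreover $\bigl|\frac{\de}{\de t}|\mu|\bigr|\le c_1|\xi|$, with $c_1$ independent of $k$, because $X_{\kappa|\xi|}$ preserves $|\mu|$. Put $\kappa_+=v_*+(2v_*+1)/\delta_0+17$ and consider the set
\[
\mathcal B=\{\lambda_0\le\kappa\le\kappa_+,\ \ \theta\in\partial L',\ \ \tau(\theta)\ge\tau_1-1,\ \ |\mu|\le-\delta_1D\}.
\]
It lies over $\{0<s<\eta\}$ when $k$ is large. It is forward invariant if $\delta_1\in(0,1)$ is small and then $k$ is large, for the following reasons.
\begin{itemize}
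\item Where $\kappa\le\lambda_0$, we have $\dot s\ge\lambda_0>0$.
\item Where $\kappa=\kappa_+$, we have $\beta\ge\frac12$ and $D/|\xi|\le-\frac12$, so $\dot s\le4-\kappa_+/4<0$.
\item Where $\tau(\theta)=\tau_1-1$, the derivative of $\tau(\theta)$ is at least $2\lambda_0-O(\kappa_+\delta_1)>0$.
\item On $\mathcal B$ the product $\beta\varphi'(ks)$ has a lower bound $c_2>0$ independent of $k$. So where $|\mu|=-\delta_1D$, the derivative of $\log(|\mu|/|D|)$ is at most $2c_1/\delta_1-kc_2<0$.
\end{itemize}

It remains to see that the rays \eqref{initial} enter $\mathcal B$. Normalize them by $|\xi(0)|=1$, so that their initial data form a compact set and $H\le2v_*+1$. In the variables $ks$ and $kt$ the equations depend smoothly on $1/k$. For $1/k=0$ both $\theta$ and $\mu$ are constant, and $H$ is still conserved. From $H\ge(\kappa-v_*)|\xi|$ and $|\xi|\ge\delta_0$ we get $\kappa<\kappa_+$ at all times. By the first item above, $\kappa>\lambda_0$ from some time on. Then the derivative of $D$ is at most $-c_2\delta_0$, so $D\to-\infty$. Hence each solution of the limit system enters the interior of $\mathcal B$. By compactness and continuous dependence, the same holds for all large $k$, and $0\leq s\leq\eta$ in the meantime.

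Replacing $(V,\xi(t))$ with $(-V,-\xi(-t))$, we get the symmetric statement. A ray which satisfies \eqref{initial}, with $\partial L$ in place of $\partial L'$, lies in $\{0\le s\le\eta\}$ at all earlier times.

\emph{Step 5: no ray returns.} Follow a ray from $x_0$ after it leaves $U$. Until its first deep passage, if there is one, it lies over $\mathcal D$, so $D<0$ by \eqref{mono}. It cannot re-enter $U$ during this time, because $\dot s=\kappa D/|\xi|<0$ at $s=3\eta$. If the first deep passage never ends, the ray stays in $N$. If it ends, \eqref{oblique} applies. By Step 4 the inequality cannot hold at the initial end, since the ray comes from $x_0$. So it holds at the final end, and the ray remains in the layer forever. In all cases the ray never comes back to $U$. Thus the only geodesics from $x_0$ to points of $U$ are the radial segments.

\emph{Step 6: navigability.} For large $k$ we have $|W|_R<1$ on the connected set $U\cup\{s\ge\eta\}$, so any two of its points are joined by a wind curve. Along the orbits of $W$ in $\{0\le s\le\eta\}$, the function $\nu=\dot s$ is non-decreasing, and it has positive derivative where it vanishes. Orbits leave $N$ with $\nu\ge0$. Hence every forward orbit of $W$ in $N\cup\{0\le s\le\eta\}$ reaches $s=\eta$, unless it converges to a zero of $V$. By (b), the exceptional points form a null set. The ship can reach a non-empty open set from any point, so it can avoid them. The same argument applies backward in time.
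\end{proof}

\section{Saddle cobordisms in a simply connected manifold}
We need a combinatorial lemma. Let $\T$ be a triangulation of $S$, with $1$-skeleton $\T^1$. By a \emph{polygon} we mean a triangulated disc without interior vertices, together with a simplicial map to $\T$ which is injective on each triangle.

\begin{lemma}\label{polygon}
If $S$ is simply connected, every loop in $\T^1$ is freely homotopic in $\T^1$ to the boundary of a polygon.
\end{lemma}
\begin{proof}
If $[u,v,w]$ is a triangle of $\T$, we may replace an edge $uv$ in the boundary of a polygon with $uwv$, by attaching a triangle. Applying this again to $uw$, we replace $uv$ with $uvwv$. Repeat the operation with the new edge $wv$, and so on. Since the link of $v$ is connected, we can insert in this way any edge issuing from $v$, followed by its inverse. By iteration we can insert at $v$ a loop which is trivial in $\T^1$ and runs, up to backtracking, along any given path $\pi$ and then along any given further edge $xy$.

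Replacing this edge with $xzy$ multiplies the class of the boundary by $\pi\,(xzyx)\,\pi^{-1}$. These elements generate $\pi_1(\T^1,v)$, because $S$ is simply connected. It suffices to start from the polygon with boundary $uvwvu$, which is trivial in $\T^1$.
\end{proof}

\begin{proposition}\label{exists}
Every closed simply connected manifold of dimension $m\ne4,5$ contains a saddle cobordism satisfying the assumptions of Proposition~\ref{trap}.
\end{proposition}
\begin{proof}
Suppose first that $m\ge6$, and let $\T$ be a smooth triangulation.

\emph{Step 1: the walls.} Given functions $f_v$, indexed by the vertices of $\T$, let $S_\sigma$ be the set of points where $f_v=\max_wf_w$ exactly for $v\in\sigma$. For the barycentric coordinates, these sets are the open dual cells of the simplices $\sigma=[v_0,\dots,v_j]$. At a point of $S_\sigma$, the directions parallel to the edges $[v_0,v_i]$ are common to all the simplices containing that point. The derivatives of the functions $f_{v_l}-f_{v_0}$ along them form the invertible matrix $(1+\delta_{il})$. Invertibility persists under a small mollification, and along the linear homotopy to it.

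We may thus take the $f_v$ smooth, with the functions $f_{v_l}-f_{v_0}$ having independent differentials along $S_\sigma$. By isotopy extension for stratified sets \cite{Sieb}, the decomposition $\{S_\sigma\}$ is still homeomorphic to the dual cell decomposition. We call $S_\sigma$ a \emph{region} if $\sigma$ is a vertex and a \emph{wall} if $\sigma$ is an edge. Let $X$ be the complement of the regions. In suitable charts $X$ is a union of linear cones.

Let $Z\subset X$ be an embedded finite graph. We require that its vertices include all zero-dimensional strata, and that its edges be smooth arcs in the walls, straight near their ends. It will be chosen in Step 3. Let $L$ be a thin regular neighborhood of $Z$, made of coordinate balls and tubes, with $\partial L$ transversal to the strata. The components of $S\setminus(X\cup L)$ are open balls, one for each vertex of $\T$.

\emph{Step 2: the flow.} We construct $V$ near $(X\setminus\inte L)\cup\partial L$, pointing out of $L$ and satisfying
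\begin{equation}\label{repel}
V(f_v-f_w)=f_v-f_w\quad\text{near }S_\sigma,\qquad v,w\in\sigma.
\end{equation}
These conditions are convex and locally solvable, so they can be met near $\partial L$. They make $V$ tangent to the strata. We proceed by induction on the dimension of the strata, noting that no zero-dimensional one lies outside $L$.

Assume that $V$ is defined near the strata of dimension lower than that of $S_\sigma$. By \eqref{repel}, near the frontier of $S_\sigma$ the function $\min_{w\notin\sigma}(f_v-f_w)$, $v\in\sigma$, grows exponentially along $V$. Remove from $S_\sigma$ a small sublevel of this function and a slight enlargement of $L$, and smooth the boundary. We obtain a compact manifold $S'_\sigma$, along whose boundary $V$ points inward.

If $\sigma$ is not a vertex, each component of $S'_\sigma$ has non-empty boundary. So $V$ extends over $S'_\sigma$ as an ascending gradient of a Morse function without local minima \cite[Theorem 8.1]{Milnor}. Extend it to a neighborhood according to \eqref{repel}. The new zeros are hyperbolic, and their stable manifolds lie in $S_\sigma$. They are not sinks, by \eqref{repel}, and they are not sources, since there are no local minima.

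Let $z\in S_{\sigma'}$ be any zero constructed so far. By \eqref{repel}, the differences $f_v-f_w$, $v,w\in\sigma'$, give a map of maximal rank on the unstable manifold of $z$ near $z$. This manifold is therefore transversal to $S_\sigma$. After a generic perturbation of $V$ inside $S_\sigma'$, its intersection with $S_\sigma$ is transversal in $S_\sigma$ to the new stable manifolds. This gives (d).

Finally, let $L'$ be the union of the manifolds $S'_v$ for the regions, and let $C$ be the closure of $S\setminus(L\cup L')$. Each orbit in $C\setminus X$ reaches $L'$, and on each stratum of $X$ the flow is gradient-like. So we have a saddle cobordism. Moreover $O=\partial L\setminus X$, and $\inte L'$ is homeomorphic to $S\setminus(X\cup L)$.

\emph{Step 3: the choice of $Z$.} The open set $O$ consists of one cell for each pair formed by a vertex of $Z$ and an adjacent region. These cells are joined by one band for each side of each edge of $Z$. So $O$ is the interior of a regular neighborhood of a graph $\widetilde Z$, and $B$ is homotopy equivalent to the double mapping cylinder of
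\[
Z\longleftarrow\widetilde Z\longrightarrow\{\text{vertices of }\T\}.
\]
Up to homotopy, this space is built from the vertices of $\T$ as follows. Each vertex of $Z$ in $S_\sigma$ contributes a copy of the simplex $\sigma$. Each edge of $Z$ in the wall $S_e$ contributes a bigon, which joins the copies of $e$ in the two simplices associated with its ends. Since the walls are connected and have dimension at least $3$, we can prescribe such edges freely and keep them disjoint.

First choose one \emph{reference} vertex in each wall. This gives $\T^1$. Next, for each $m$-simplex $\sigma$, add the point $S_\sigma$ and join it to the reference vertices of the $m$ edges issuing from one vertex of $\sigma$. This attaches a simplex along a tree, and does not change the homotopy type.

Finally, choose a basis of the free group $\pi_1(\T^1)$, and represent its elements by polygons as in Lemma~\ref{polygon}. For each triangle of a polygon, add a vertex in the corresponding stratum. Join the vertices of adjacent triangles through the wall of their common side. For each boundary side, join the vertex of its triangle to the reference vertex of that side. This attaches the polygon to $\T^1$ along its boundary. The result is $\T^1$ with $2$-cells attached along a basis of its fundamental group, so $B$ is contractible.

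\emph{Step 4: the boundary.} The interiors of $O_0$, $L$ and $L'$ are interiors of regular neighborhoods of graphs, in dimension at least $5$. By general position, each of these three manifolds is $2$-connected relative to its boundary; this property depends only on the interior. Now $B$ is obtained from $\partial B$ by attaching, each along its boundary, two copies of $O_0$, then $O_0\times[0,1]$, and then $L$ and $L'$. Hence $(B,\partial B)$ is $2$-connected and $\partial B$ is simply connected.

If $m\le3$, then $S$ is a sphere \cite{MT}. Take two functions $f_\pm$ equal to plus and minus the height, so that $X$ is the equator, and let $Z$ be one point of $X$. Step 2 applies unchanged, and by Step 3 the complement $B$ has the homotopy type of a segment.
\end{proof}

\section{The number of geodesics between two points}
We can now prove our main result.

\begin{theorem}\label{main}
Let $S$ be a connected manifold of dimension $m\ge2$.
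\begin{itemize}
\item[(1)] Assume that $S$ is not simply connected, and let $(g_R,W)$ be complete and navigable. Then any two points $x_0,x_1\in S$ are joined by a sequence of geodesics whose durations diverge.
\item[(2)] Assume that $S$ is closed and simply connected, and that $m\ne4,5$. Then for every $\delta>0$ there are navigable data $(g_R,W)$ with $|W|_R<1+\delta$, and a point $x_0$ with a neighborhood $U$ on which $W=0$, such that exactly one geodesic goes from $x_0$ to each $x_1\in U\setminus\{x_0\}$.
\end{itemize}
\end{theorem}
\begin{proof}
If the durations in (1) were bounded, Propositions~\ref{factor} and \ref{monoid} would show that every wind loop at $x_0$ is contractible. This contradicts Lemma~\ref{loop}. Statement (2) follows from Propositions~\ref{exists} and \ref{trap}, with $1/b<(1+\delta)^2$.
\end{proof}

By Remark~\ref{types}, the geodesics in (1) are non-constant if $x_0\ne x_1$ or $|W(x_0)|_R\ne1$. They are geodesics of the conic Finsler metric $F$, with diverging $F$-lengths, if $|W|_R<1$ at one of the two points.

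\begin{corollary}
For a closed connected manifold $S$ of dimension $m\geq2$, $m\ne4,5$, the following are equivalent:
\begin{itemize}
\item[(a)] for all navigable data on $S$, any two distinct points are joined by infinitely many geodesics;
\item[(b)] for some $\delta>0$, the same holds for all navigable data with $|W|_R<1+\delta$;
\item[(c)] $S$ is not simply connected.
\end{itemize}
\end{corollary}

In terms of the spacetime $(S\times\R,g)$, statement (1) gives future-pointing lightlike geodesics from any event to any flow line of $\partial_t$, with diverging arrival times. Statement (2) gives a globally hyperbolic spacetime with compact Cauchy hypersurfaces, in which every event can send a signal to every flow line of $\partial_t$, and yet a flash emitted at $x_0$ is seen only once from $x_1$.

\begin{remark}
On a simply connected manifold, Proposition~\ref{factor} still gives multiplicity when enough topology lies outside the region of strong wind. Let the data be complete and navigable. Let $S_0\subset\{|W|_R<1\}$ be open and connected, and assume that $H_*(\Omega S_0)\to H_*(\Omega S)$ has infinite rank over some field. A compact family of smooth loops in $S_0$ becomes a family of wind loops when it is traversed slowly. Joining its base point to $x_0$ by two fixed wind curves, we see that $H_*(A)\to H_*(\Omega)$ has infinite rank. Since $R_c$ is an equivalence of $\Omega$, it cannot have finite rank on $H_*(A)$. So the conclusion of (1) holds.

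This applies when $S$ is the complement of a closed ball in $\R^3$ and $|W|_R<1$ outside a larger ball. Hence a complete navigable black hole exterior of this form produces infinitely many images, whatever its ergoregion and with no further symmetry; compare \cite{HP}.
\end{remark}

\begin{remark}
We have not settled statement (2) in dimensions $4$ and $5$. The construction of Proposition~\ref{exists} still gives a contractible complement $B$ there, but we do not know that it is a smooth ball, as the proof of Proposition~\ref{trap} requires.
\end{remark}

\end{document}
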